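\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Question}
\def\CC{\mathbb C}\def\RR{\mathbb R}
\def\cO{\mathcal O}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\cU{\mathcal U}\def\cM{\mathcal M}\def\cF{\mathcal F}
\def\dbar{\bar\partial}\def\reg{\mathrm{reg}}\def\ti{\tilde}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}\def\Res{\operatorname{Res}}
\def\Sing{\operatorname{Sing}}

\title{Balanced metrics in flat families of singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that having a balanced resolution on which no nonzero holomorphic $2$-form has exact real part is an open condition in proper flat families. The singularities in codimension at least two are arbitrary, and the nearby fibres need not be smooth. Double crossings along a smooth divisor are also allowed, under a condition on the volumes of the two branches. As an application, the non-K\"ahler Calabi--Yau manifolds of Hashimoto--Sano and of Sano are balanced.
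\end{abstract}

\maketitle

\section{Introduction}

We extend the theorem of Fu, Li and Yau on conifold transitions to an openness theorem for balanced metrics in flat families, in which the nearby fibres may be singular and the central fibre may be reducible.

A hermitian metric $\omega$ on a compact complex $n$-fold is \emph{balanced} if $d\omega^{n-1}=0$. Alessandrini and Bassanelli showed that the existence of such a metric is a bimeromorphic invariant \cite{AB95}, and that it can be lost under small deformations \cite{AB90}. It is not lost if the manifold satisfies the $\partial\dbar$-lemma \cite{Wu}; see \cite{FY,AU,RWZ} for weaker hypotheses in smooth families.

For singular families the basic result is \cite{FLY}: if $Y\to X_0\rightsquigarrow X_t$ is a conifold transition of a K\"ahler Calabi--Yau threefold, then $X_t$ is balanced for small $t\neq0$. Its authors asked whether the same holds for every singular transition of a balanced $\partial\dbar$-manifold. A statement of this form has three limitations. It says nothing about deformations that smooth $X_0$ only partially. It cannot be iterated unless $X_t$ inherits the hypothesis made on $Y$. It also leaves out the manifolds obtained by smoothing reducible spaces. We address all three.

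\begin{defi}
A reduced compact complex space $X$ of pure dimension $n\ge2$ is \emph{admissible} if $\Sing X$ is a disjoint union of analytic sets $D$ and $Z$, possibly empty, such that
\begin{enumerate}
\item near each point of $D$, $X$ is isomorphic to $\{u_1u_2=0\}\subset\CC^{n+1}$;
\item $\dim Z\le n-2$.
\end{enumerate}
A \emph{model} of $X$ is a resolution $f:Y\to X$ which over $X\setminus Z$ is the normalization, which over $X\setminus D$ is a finite composition of blow-ups with centres over $Z$, and for which $E=f^{-1}(Z)$ is a simple normal crossing divisor.
\end{defi}

Let $D_a$ be the connected components of $D$. The map $\ti D=f^{-1}(D)\to D$ is an unramified double cover. When it is trivial over $D_a$ we call its two sheets $D_a'$ and $D_a''$. Let $\cM\subset H^2(Y,\RR)$ be the span of the classes $[D_a']-[D_a'']$.

\begin{defi}\label{wb}
The space $X$ is \emph{well balanced} if it is admissible and has a model $Y$ such that
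\begin{enumerate}
\item $Y$ has a balanced metric for which each pair $D_a',D_a''$ have equal volumes;
\item every closed holomorphic $2$-form $\beta$ on $Y$ with $[\Re\beta]\in\cM$ is zero.
\end{enumerate}
\end{defi}

Condition (2) is automatic if $h^{2,0}(Y)=0$. It also follows from the $\partial\dbar$-lemma, since such a $\beta$ is closed and $\partial$-exact. No condition is imposed on the singularities along $Z$ or on the canonical bundle.

\begin{theo}\label{main}
Let $\pi:\cX\to S$ be a proper flat holomorphic map whose fibres $X_t$ are reduced of pure dimension $n\ge2$. If $X_0$ is well balanced, then $X_t$ is well balanced for all $t$ near $0$.
\end{theo}

When $D$ is empty, both conditions of Definition \ref{wb} are bimeromorphic invariants of $Y$. For the first this is \cite{AB95}. For the second, one pulls back and pushes forward under modifications. Hence we have:

\begin{coro}\label{normal}
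Suppose that $X_0$ is smooth in codimension one, for instance normal. Suppose that it has a balanced resolution on which no nonzero holomorphic $2$-form has exact real part. Then, for $t$ near $0$, every resolution of $X_t$ has the same two properties.

In particular, a compact manifold is balanced if it is reached from a balanced $\partial\dbar$-manifold by finitely many bimeromorphic maps and sufficiently small deformations of normal spaces.
\end{coro}

The special case of one smoothing contains the existence theorem of \cite{FLY} and answers the question above for contractions onto normal spaces.

If the dual graph of $X_0$ is a tree, the volumes can be matched by rescaling the metric on one component at a time. This gives:

\begin{coro}
Let $X_0$ be a normal crossing union of balanced $\partial\dbar$-manifolds, without triple points. Suppose that its dual graph, with one edge for each $D_a$, is a tree. Then all small smoothings of $X_0$ are balanced.
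\end{coro}

This applies to the non-K\"ahler Calabi--Yau manifolds with arbitrarily large $b_2$ of Hashimoto--Sano \cite{HS} and Sano \cite{Sa}. They are small smoothings of two projective manifolds glued along a connected smooth divisor.

Neither condition (2) nor the equality of volumes can be dropped. For (2), the Iwasawa manifold is a counterexample \cite{AB90}. For the volumes, we use the analogue of Kodaira's degeneration of Hopf surfaces. Let $\mathcal T$ be the Tate curve over the disc, with fibres $\CC^*/t^{\mathbb Z}$, and put $\cX=((\CC^n\setminus0)\times\mathcal T)/\CC^*$. Then $X_0$ is admissible, and its normalization is the blow-up of $\mathbb P^n$ at a point. The other fibres are Hopf manifolds. They contain divisors and have $b_2=0$, so they are not balanced.

Spaces with a balanced resolution were introduced by Fu, Meng and Xia \cite{FMX}. Fu and Xia \cite{FX} recently combined Michelsohn's criterion \cite{Mi} with the negativity lemma to show that resolutions of balanced spaces are balanced. We use the same two tools in Section 2. For deformations of K\"ahler spaces with isolated singularities, see \cite{Im}.

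We now outline the proof. It goes by duality, a route proposed in the introduction of \cite{FLY}. If the theorem fails, resolutions of nearby fibres carry nonzero closed $2$-currents $A_k$ with positive $(1,1)$-part. We keep the $(2,0)$-part of $A_k$ throughout. In Section 3 we control it by traces under finite maps, in the spirit of Barlet \cite{Ba}, and obtain a nonzero limit. In Section 4 we extend the limit to a closed current on $Y$ and reach a contradiction. The treatment of its poles is related to the extension theorems for holomorphic forms in \cite{SS,KS}.

The main difficulty is that $Z$ need not consist of rational singularities. In Section 5 we average $A_k$ over holomorphic flows and bound the $L^2$-norm of its $(2,0)$-part on suitable surfaces. This is a local form of the energy inequality of Forn\ae ss and Sibony \cite{FS}. When the nearby fibres are singular, the inequality has to hold across exceptional curves. We prove this in the Appendix, using Buchdahl's criterion \cite{Bu}.

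Unlike the construction in \cite{FLY}, our argument does not describe the metrics near the vanishing cycles. It also does not treat other singularities in codimension one.

\begin{prob}
What should replace Definition \ref{wb} when $X_0$ has triple crossings?
\end{prob}

\section{Balanced metrics and currents on a model}

We put $dd^c=\frac i\pi\partial\dbar$. A real $2$-current is written $A=\beta+T+\bar\beta$, with $\beta$ of type $(2,0)$ and $T$ of type $(1,1)$. We call $A$ \emph{semipositive} if $T\ge0$. If $A$ is closed, then
\begin{equation}\label{closed}
\partial\beta=0,\qquad \dbar\beta=-\partial T,\qquad dd^cT=0 .
\end{equation}

We use three known facts about a positive current $T$ of bidimension $(p,p)$ and an analytic subset $V$ of a complex manifold.
\begin{enumerate}
\item[(C1)] Suppose that $T$ is defined off $V$, that $dd^cT\le0$, and that $T$ has locally finite mass near $V$. Then its extension by zero satisfies $dd^c\ti T\le0$ (\cite{DEE}, \cite[Theorem 1.3]{DS}).
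\item[(C2)] If $\dim V<p$, the finiteness of the mass in (C1) is automatic \cite{AB93,DEE}.
\item[(C3)] Suppose that $T$ is supported on $V$ and that $dd^cT$ has order zero. If $\dim V<p$, then $T=0$. If $V$ is a $p$-dimensional manifold, then $T=\varphi[V]$ for a measure $\varphi$ \cite{AB93,Bas}. If $V$ is a compact hypersurface and $dd^cT=0$, then $T$ is a nonnegative combination of its components \cite[Theorem 1.5]{AB92}.
\end{enumerate}

Let $f:Y\to X$ be a model of an admissible space.

\begin{lemm}\label{dual}
The two conditions of Definition \ref{wb} hold if and only if every closed semipositive current on $Y$ with class in $\cM$ is zero.
\end{lemm}

\begin{proof}
Assume the conditions, and let $A$ be such a current. Pairing with $\omega^{n-1}$ gives $T=0$. Then $\beta$ is closed and holomorphic by \eqref{closed}, so $\beta=0$.

Conversely, (2) is clear, and for (1) we follow \cite{Mi}. The $(1,1)$-parts of closed real currents with class in $\cM$ form a closed subspace, since it is a finite-dimensional extension of the closed space of $(1,1)$-parts of exact currents. This subspace misses the compact convex set of positive currents of mass one. The Hahn--Banach theorem gives a strictly positive $(n-1,n-1)$-form annihilating it. This form is closed, annihilates $\cM$, and is the $(n-1)$-st power of a hermitian form.
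\end{proof}

Over $X\setminus D$, the map $f$ is the blow-up of a single coherent ideal $\mathcal I$ with zero set $Z$. Write $\mathcal I\cO_Y=\cO(-L)$ and $L=\sum l_jE_j$, where the $E_j$ are the components of $E$ and $l_j>0$. Blowing up a component of $E_i\cap E_j$ gives another model. The functorial resolution of $X\setminus D$, which commutes with smooth morphisms \cite[Theorem 3.45]{Ko}, also gives a model. We call it the \emph{functorial model}.

For a component $E_i$ put $r=n-1-\dim f(E_i)\ge1$. A general fibre $Q$ of $E_i\to f(E_i)$ is a projective manifold of dimension $r$. Along $Q$ this map is a submersion on every stratum of $E$ contained in $E_i$.

\begin{lemm}\label{neg}
Let $K=\sum\kappa_jE_j$ be a real divisor with a positive coefficient. Then, for some $i$, the number $K\cdot(-L)^{r-1}$ is negative on every component of $Q$.
\end{lemm}

\begin{proof}
Let $\lambda=\max\kappa_j/l_j>0$ be attained at $i$. Then $K=\lambda L-K'$, where $K'$ is effective and does not contain $E_i$. On $Q$, the divisor $-L$ is ample and $K'$ is effective.
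\end{proof}

\begin{lemm}\label{neg2}
Let $A$ be a closed semipositive current on $Y$ such that $T$ has no mass on $E$. If $[A]\in[K]+\cM$ with $K=\sum\kappa_jE_j$, then all $\kappa_j\le0$.
\end{lemm}

\begin{proof}
Otherwise take $i$ as in Lemma \ref{neg}. Near a general point of $f(E_i)$ choose holomorphic functions $w$ that restrict to coordinates on $f(E_i)$, and a probability density $\rho(w)\,dV(w)$ of small support. Local generators of $\mathcal I$ pull the Fubini--Study form back to a semipositive form $\omega_L$ representing $-L$. Put $\Gamma=\omega_L^{r-1}\wedge f^*(\rho\,dV)$.

Write $[E_i]=\theta+dd^c\ell$, with $\theta$ smooth and $\ell$ the logarithm of the norm of the canonical section. Let $\gamma$ be a smooth convex function, constant on $(-\infty,-1]$ and equal to the identity on $[0,\infty)$. Then
\[
\theta_\nu=\theta+dd^c\gamma(\ell+\nu)=(1-\gamma')\theta+\gamma''\,d\ell\wedge d^c\ell
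\]
is a smooth closed form. These forms are bounded below uniformly in $\nu$, and their supports shrink to $E_i$. For large $\nu$, the form $\theta_\nu\wedge\Gamma$ extends by zero to a closed form on $Y$ which vanishes near $\ti D$. Hence
\[
K\cdot(-L)^{r-1}\cdot Q=\langle A,\theta_\nu\wedge\Gamma\rangle=\langle T,\theta_\nu\wedge\Gamma\rangle\ge-C\,\|T\|(\supp\theta_\nu).
\]
The last term tends to zero, which is a contradiction.
\end{proof}

\section{Constructing a limit current on the central fibre}

Suppose that Theorem \ref{main} fails. Then there are $t_k\to0$ such that $X_k=X_{t_k}$ is not well balanced. After pulling the family back to a resolution of the reduced base and passing to a subsequence, we may assume that $S$ is a polydisc. From now on $D$ and $Z$ refer to $X_0$.

Let $\cZ\subset\cX$ be the analytic set where $\pi$ is not smooth. By flatness it meets each fibre in its singular set. Near $Z$ the fibres of $\cZ\to S$ have dimension at most $n-2$, by semicontinuity. Near a point of $D$, the Morse lemma with parameters puts $\cX$ in the form
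\begin{equation}\label{node}
u_1u_2=\epsilon(w,t),\qquad w\in\CC^{n-1},\quad \epsilon(w,0)=0 .
\end{equation}
In this chart $X_t$ is either a double crossing or smooth in codimension one. So $X_k$ is admissible for large $k$.

Let $f_k:Y_k\to X_k$ be the functorial model, with associated objects $E_k$, $\ti D_k$ and $\cM_k$. By Lemma \ref{dual} there is a closed semipositive current
\[
A_k=\beta_k+T_k+\bar\beta_k\ne0,\qquad [A_k]\in\cM_k .
\]
It is exact off $\ti D_k$. Fix a hermitian form $\omega$ on $\cX$ and put $m_k=\langle T_k,f_k^*\omega^{n-1}\rangle$.

Near a point of $X_0^\reg$ the family is a product. We say that a sequence of currents on the $Y_k$ is \emph{bounded}, or \emph{converges}, on $X_0^\reg$ if it is so in the sense of distributions in each product chart.

A \emph{finite chart} is an open set $\cU\subset\cX$ with a holomorphic map $p$ to a polydisc $P\subset\CC^n$, such that $(p,\pi)$ is a finite map onto $P\times S'$ for a neighbourhood $S'$ of $0$. Every point of $X_0$ lies in one. For a holomorphic function $g$ on $\cU$ define the trace $\gamma_k(g)=(pf_k)_*(g\beta_k)$. By \eqref{closed},
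\begin{equation}\label{trace}
\dbar\gamma_k(g)=-\partial(pf_k)_*(gT_k)+(pf_k)_*(dg\wedge T_k).
\end{equation}
The right side is bounded if $m_k$ is bounded, and it tends to zero if $m_k\to0$.

\begin{lemm}\label{remov}
Let $\gamma_k$ be $(2,0)$-currents on a domain in $\CC^n$ with $\dbar\gamma_k$ bounded, and let $\rho$ be a radial mollifier. Then $\gamma_k-\gamma_k*\rho$ is bounded where it is defined. If $\gamma_k$ is bounded off a nowhere dense analytic set, then it is bounded.
\end{lemm}

\begin{proof}
We have $\rho-\delta_0=\Delta N$ with $N$ compactly supported, and $\Delta\gamma_k$ is bounded. This gives the first claim.

Through a point of the analytic set choose a small complex disc whose boundary avoids the set. If $\supp\rho$ is small, then $\gamma_k*\rho$ is uniformly bounded near this boundary, and $\dbar(\gamma_k*\rho)$ is uniformly bounded near the disc. The Cauchy--Pompeiu formula on the parallel discs bounds $\gamma_k*\rho$ near the point.
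\end{proof}

\begin{prop}\label{limit}
After rescaling the $A_k$ and passing to a subsequence, the following hold.
\begin{enumerate}
\item $A_k$ converges on $X_0^\reg$ to an exact semipositive current $A=\beta+T+\bar\beta$.
\item In local embeddings of $\cX$, the currents $(f_k)_*T_k$ converge to a positive $dd^c$-closed current $T_0$ supported on $X_0$.
\item For every finite chart and every $g$, the sequence $\gamma_k(g)$ is bounded.
\item $A$ and $T_0$ are not both zero.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $X_0$ by finitely many sets $p_\alpha^{-1}(P'_\alpha)$, where $(\cU_\alpha,p_\alpha)$ are small finite charts and $P'_\alpha\Subset P_\alpha$ are polydiscs. Choose $g_\alpha$ separating the $q_\alpha$ points of a general fibre of $p_\alpha|_{X_0}$. Off a proper analytic set $\Delta_\alpha$, this map is a covering whose sheets are separated by $g_\alpha$. Over a ball relatively compact in $P_\alpha\setminus\Delta_\alpha$, the same holds for $X_k$ when $k$ is large. There the Vandermonde matrix recovers $\beta_k$ from the traces $\gamma_k(g_\alpha^j)$, $0\le j<q_\alpha$, uniformly in $k$. For a mollifier $\rho$ of small support put
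\[
b_k=\sum_{\alpha}\sum_{j<q_\alpha}\sup_{P'_\alpha}|\gamma_k(g_\alpha^j)*\rho| .
\]

We claim that $b_k+m_k>0$ for large $k$. If not, $T_k$ vanishes on $X_k^\reg$, and the traces are holomorphic and hence zero. Every irreducible component of $X_k$ contains one of the sheets above, so the holomorphic form $\beta_k$ vanishes on $X_k^\reg$. By (C3) and $m_k=0$, the current $T_k$ is an effective divisor supported on $E_k$. Then $\beta_k$ is holomorphic on $Y_k$, so it is zero. Lemma \ref{neg} now gives $T_k=0$, contrary to $A_k\ne0$.

Normalize so that $b_k+m_k=1$. By Lemma \ref{remov} the chosen traces are bounded on $P_\alpha'$. So $\beta_k$ is bounded over $P'_\alpha\setminus\Delta_\alpha$, and the lemma in product charts shows that $\beta_k$ is bounded on $X_0^\reg$. It follows that any trace is bounded off $p(\Sing X_0)$, and the lemma gives (3).

Passing to a subsequence gives (1) and (2). The current $A$ is exact because it annihilates closed forms with compact support in $X_0^\reg$. Indeed, such forms are carried to $X_k^\reg$ by a smooth trivialization of the family near their support.

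If $A=0$ and $T_0=0$, then $m_k\to0$. Every limit of the traces is then holomorphic and vanishes off $p(\Sing X_0)$, so it is zero. Thus $b_k\to0$, a contradiction.
\end{proof}

Near $D$ the current $T$ has finite mass, since $T_0$ has. By (C1) and (C3), $T_0-\ti T=\varphi[D]$ near $D$, with $\varphi\ge0$ plurisubharmonic. As $D$ is compact,
\begin{equation}\label{mu}
T_0=\ti T+\sum_a\mu_a[D_a]\quad\text{near }D,\qquad\text{with constants }\mu_a\ge0 .
\end{equation}

Let $f:Y\to X_0$ be any model and put $B=E\cup\ti D$. We identify $X_0^\reg$ with $Y\setminus B$. Let $\ti D_a=f^{-1}(D_a)$. The next lemma records what the conditions $[A_k]\in\cM_k$ say across the double locus.

\begin{lemm}\label{flux}
Suppose that $A$ extends to a closed real current $\ti A$ on $Y$ whose $(1,1)$-part is $\ti T$. Then the class of $\ti A+\frac12\sum\mu_a[\ti D_a]$ lies in $\cM+\sum\RR[E_j]$.
\end{lemm}

\begin{proof}
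Let $\alpha\in H^{2n-2}(Y,\RR)$ annihilate $\cM$ and all $[E_j]$. We must show that it annihilates the class in question.

At one point of each $D_a$ take the coordinates $w$ of \eqref{node}, and a smooth density $\rho_a(w)\,dV(w)$ of small support and total integral $\frac12\alpha\cdot\ti D_a$. Extended by zero, it is a closed $(n-1,n-1)$-form $\Theta_a$ on a thin neighbourhood of $D_a$ in $\cX$.

On a neighbourhood that retracts onto $B$, a class of degree $2n-2$ is determined by its integrals over the components of $B$. So $\alpha$ has a representative $\Theta_0$ that equals $f^*\Theta_a$ near $\ti D_a$ and vanishes near $E$. Pull $\Theta_0$ back to a tubular neighbourhood of $X_0^\reg$ in $\cX\setminus\cZ$. Near $D_a$, its difference with $\Theta_a$ is closed and restricts to zero on $X_0^\reg$. By the relative Poincar\'e lemma, this difference has a primitive that restricts to zero on $X_0^\reg$. Cutting the primitive off, we obtain a closed form $\Theta$ on a neighbourhood of $X_0$ in $\cX$. It vanishes near $Z$, equals $\Theta_a$ near $D_a$, and satisfies $f^*\Theta=\Theta_0$.

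The form $f_k^*\Theta$ annihilates $\cM_k$, so $\langle A_k,f_k^*\Theta\rangle=0$. Near $D$ only $T_k$ contributes to this pairing. Passing to the limit with \eqref{mu} gives
\[
\langle\ti A,\Theta_0\rangle+\tfrac12\sum\mu_a\,\alpha\cdot\ti D_a=0 . \qedhere
\]
\end{proof}

\begin{prop}\label{vanish}
If $X_0$ is well balanced, then $A=0$ and $T_0=0$.
\end{prop}

This contradicts Proposition \ref{limit}(4), so it proves Theorem \ref{main}.

\section{The vanishing of the limit current}

Until the last proof of this section, $Y$ is an arbitrary model of $X_0$. Call $y\in E$ \emph{good} if it lies on only one component $E_i$ and $f|_{E_i}$ has its generic rank at $y$. The other points of $E$ form an analytic set of dimension at most $n-2$. At a good point, a tangent vector to $E$ is \emph{vertical} if $df$ kills it. We need two local lemmas, whose proofs are postponed to the next section.

\begin{lemm}\label{mass}
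The current $T$ has finite mass near every good point.
\end{lemm}

By (C1) and (C2), $T$ then has finite mass on $Y$, and $-dd^c\ti T$ is a closed positive current supported on $B$. Let $\iota_i:B_i\to Y$ be the components of $B$. By the Skoda--El Mir theorem and the support theorem, $-dd^c\ti T=\sum(\iota_i)_*N_i$, where $N_i$ is a closed positive $(1,1)$-current on $B_i$. We fix the $N_i$.

On a small polydisc $P\subset Y$ write $N_i=dd^c\varphi_i$ with $\varphi_i$ plurisubharmonic. Then $\ti T+\sum\varphi_i[B_i]$ is $dd^c$-closed. By the Dolbeault and holomorphic Poincar\'e lemmas, it is the $(1,1)$-part of a closed real current $A_P$ on $P$. Comparing types,
\begin{equation}\label{decomp}
A=A_P+h+\bar h\quad\text{on }P\setminus B,
\end{equation}
where $h$ is a closed holomorphic $2$-form on $P\setminus B$.

Let $B_i=\{z_i=0\}$. We may change $\varphi_i$ by $\Re g$ with $g$ holomorphic. This changes $A_P$ by
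\begin{equation}\label{amb}
\frac1{2\pi}\,d\Im\Bigl(g\frac{dz_i}{z_i}\Bigr)=\Re g\,[B_i]+\frac1{2\pi}\Im\Bigl(dg\wedge\frac{dz_i}{z_i}\Bigr).
\end{equation}
We may also add to $A_P$ the real part of a closed holomorphic form. There is no other freedom, so $h$ is well defined modulo $\Omega^2(\log B)$.

\begin{lemm}\label{vert}
Let $y\in E_i$ be good and let $v\ne0$ be a vertical vector at $y$. There are coordinates $z_1,\dots,z_n$ at $y$, with $E=\{z_1=0\}$, such that $\partial/\partial z_2$ is vertical along $E$ and equals $v$ at $y$, and such that:
\begin{enumerate}
\item the coefficient $h_{12}$ of $dz_1\wedge dz_2$ in $h$ has at most a simple pole along $E$;
\item with $\Lambda=\bigwedge_{j\ge3}i\,dz_j\wedge d\bar z_j$, the current $(h+\bar h-\varphi_i[E])\wedge\Lambda$ is closed near $y$.
\end{enumerate}
\end{lemm}

\begin{lemm}\label{log}
The form $h$ has logarithmic poles along $B$.
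\end{lemm}

\begin{proof}
We begin with $\ti D$. In the chart \eqref{node} take $p=(u_1+u_2,w)$, and let $z_1$ be the first coordinate of the target. The map $p$ identifies the branch $\{u_2=0\}$ of $X_0$ with the target, and we work on this branch. Let $\gamma$ be a limit of $\gamma_k(u_1)$. Both $u_1$ and $du_1$ restrict to zero on the other branch and on $D$. So \eqref{trace} and \eqref{mu} give
\[
\gamma=z_1\beta\ \text{ off }\{z_1=0\},\qquad \dbar\gamma=-\partial(z_1\ti T)+dz_1\wedge\ti T=-z_1\partial\ti T .
\]
The $(2,0)$-part $\beta_P$ of $A_P$ also satisfies $\dbar(z_1\beta_P)=-z_1\partial\ti T$. Hence $\gamma-z_1\beta_P$ is a holomorphic extension of $z_1h$. A closed form with a simple pole is logarithmic.

We now work near $E$, and first show that $h$ is meromorphic. Let $\cF=\Omega^2(\log E)$, let $j$ be the inclusion of the complement of $E$, and let $f'$ be the map from $Y$ to the normalization of $X_0$. The forms $h$ define a section of $\mathcal Q=j_*j^*\cF/\cF$. There is an exact sequence
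\[
f'_*j_*j^*\cF/f'_*\cF\longrightarrow f'_*\mathcal Q\longrightarrow R^1f'_*\cF .
\]
Since $\dim Z\le n-2$, the sheaf $f'_*j_*j^*\cF$ is the reflexive hull of $f'_*\cF$. So both outer terms are coherent and supported over $Z$. A power of the ideal of $Z$ therefore kills our section, and $h$ is meromorphic.

Let $K=\sum\kappa_jE_j$ be the least effective divisor such that $h$ is locally a section of $\cF(K)$. Suppose that $K\ne0$, and choose $i$ by Lemma \ref{neg}; its proof gives $\kappa_i>0$. Let $E'$ be the divisor cut on $E_i$ by the other components. The residue of the leading term of $h$ is a global section
\[
\eta\in H^0\bigl(E_i,\Omega^1_{E_i}(\log E')\otimes\cO(K)\bigr).
\]
At a good point write
\[
h=z_1^{-\kappa_i}\Bigl(\frac{dz_1}{z_1}\wedge\eta+\theta\Bigr),
\]
where $\eta$ and $\theta$ are holomorphic and do not involve $dz_1$. The equation $dh=0$ gives $\kappa_i\theta=-d\eta$ on $E_i$. So $\eta\not\equiv0$ on $E_i$, by the minimality of $K$. By Lemma \ref{vert}(1), $\eta$ annihilates all vertical vectors.

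On a general fibre $Q$ we have the exact sequence
\[
0\to\cO_Q^{\oplus(n-1-r)}\to\Omega^1_{E_i}(\log E')|_Q\to\Omega^1_Q(\log E'|_Q)\to0 .
\]
Hence $\eta|_Q$ is a nonzero section of $\cO_Q(K)^{\oplus(n-1-r)}$. Then $K$ has nonnegative degree on some component of $Q$, contrary to the choice of $i$.
\end{proof}

Logarithmic forms are locally integrable. By \eqref{amb} the currents
\[
\ti A=A_P-\sum\varphi_i[B_i]+h+\bar h
\]
do not depend on the choices made. They define an extension $\ti A$ of $A$ to $Y$, with $(1,1)$-part $\ti T$.

\begin{lemm}\label{ext}
The current $\ti A$ is closed.
\end{lemm}

\begin{proof}
The residue formula gives
\[
d\ti A=\sum(\iota_i)_*\xi_i,\qquad \xi_i=-d\varphi_i-4\pi\Im\Res_{B_i}h .
\]
Each $\xi_i$ is a globally defined, locally integrable $1$-form on $B_i$. Let $B_i^\circ$ be the complement in $B_i$ of the other components.

The form $\xi_i$ is exact on $B_i^\circ$. To see this, let $\eta$ be a closed $(2n-3)$-form with compact support in $B_i^\circ$. Pull it back to a thin tubular neighbourhood, and let $\chi$ be a cut-off function in the normal direction. Then
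\[
\int\xi_i\wedge\eta=\langle d\ti A,\chi\eta\rangle=\pm\langle A,d\chi\wedge\eta\rangle=0,
\]
because $A$ is exact on $Y\setminus B$. Thus $\xi_i=-d\psi_i$ on $B_i^\circ$. The residue of $h$ is closed and holomorphic there, so $\psi_i$ is plurisubharmonic.

If $B_i\subset\ti D$, then $B_i^\circ=B_i$ is compact and $\psi_i$ is constant.

Now let $B_i=E_i$. Lemma \ref{vert}(2) says that $\xi_i\wedge\Lambda=0$, that is, $\partial\psi_i/\partial z_2=0$. Letting $v$ run through a basis, we see that
\begin{equation}\label{horiz}
d\psi_i\ \text{annihilates vertical vectors almost everywhere.}
\end{equation}
This holds on every model.

We claim that $\psi_i$ is bounded above near a general point of each component of $E_i\cap E_j$. Blow up this component. This changes neither $E_i$ nor, up to a constant, $\psi_i$. The new divisor $G$ is a $\mathbb P^1$-bundle whose fibres are contracted in $X_0$. Near a general point of $E_i\cap G$ choose coordinates with $E_i=\{z_1=0\}$ and $G=\{z_2=0\}$, such that the fibres of $G$ are the $z_1$-lines.

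The two residues of $h$ are $c\,dz_2/z_2$ and $-c\,dz_1/z_1$, up to closed holomorphic forms, for a constant $c$. Since $\psi_i$ is single valued, $c$ is imaginary. So for a real number $\lambda$ we have, up to pluriharmonic functions,
\[
\psi_i=\varphi_i+\lambda\log|z_2|,\qquad \psi_G=\varphi_G-\lambda\log|z_1| .
\]
By \eqref{horiz}, $\psi_G$ is independent of $z_1$. Since $\varphi_G$ is locally bounded above, this forces $\lambda\ge0$. The claim follows.

Therefore $\psi_i$ extends plurisubharmonically off a set of codimension two in $E_i$, and hence to all of $E_i$. So it is constant, and $\xi_i=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
Let $Y$ be a model as in Definition \ref{wb}. By Lemmas \ref{ext} and \ref{flux}, the current $\ti A+\frac12\sum\mu_a[\ti D_a]$ is closed and semipositive, and its class lies in $[K]+\cM$ for some $K=\sum\kappa_jE_j$. Lemma \ref{neg2} gives $\kappa_j\le0$. So
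\[
\ti A+\tfrac12\sum\mu_a[\ti D_a]-\sum\kappa_j[E_j]
\]
is closed and semipositive, with class in $\cM$. It is zero by Lemma \ref{dual}. Hence $A=0$ and all $\mu_a=0$. By \eqref{mu}, $T_0$ is supported on $Z$, and it vanishes by (C3).
\end{proof}

\section{Proofs of Lemmas \ref{mass} and \ref{vert}}

Fix a good point $y\in E_i$, a vertical vector $v\ne0$ at $y$, and a local equation $z_1$ of $E$. Put $x=f(y)$. We first choose coordinates whose level surfaces extend to the nearby fibres and meet $\cZ$ only near $x$.

\begin{lemm}\label{coord}
There are holomorphic functions $F_j,H_j$, $2\le j\le n$, near $x$ in $\cX$ with the following properties.
\begin{enumerate}
\item Near $y$, the functions $H_j\circ f$ have no zeros off $E$. The functions $z_1$ and $z_j=(F_j/H_j)\circ f$ are coordinates centred at $y$. The field $\partial/\partial z_2$ is vertical along $E$ and equals $v$ at $y$.
\item Near $x$, the set $\Sigma_0=X_0\cap\{F_3=\dots=F_n=0\}$ meets $Z\cup\{F_2=H_2=0\}$ only at $x$. The differentials $dF_3,\dots,dF_n$ are independent on $X_0$ along $\Sigma_0\setminus\{x\}$.
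\end{enumerate}
\end{lemm}

\begin{proof}
The germ of $E$ at $y$ maps submersively onto a smooth germ $W\subset Z$ of dimension $n-1-r$. In a local embedding, take general linear functions $w_1,\dots,w_{n-1-r}$ vanishing at $x$. They are coordinates on $W$. Away from $x$, they cut $X_0^\reg$ transversally in a manifold of dimension $r+1$, and they cut $Z$ in a set of dimension at most $r-1$.

Since $f$ is the blow-up of $\mathcal I$, we can choose $g_0,\dots,g_r\in\mathcal I_x$ as follows. The function $g_0$ generates $\mathcal I\cO_Y$ at $y$. The ratios $g_l/g_0$, $l\ge1$, vanish at $y$, and their differentials form a basis of the dual of the vertical space, with values $(1,0,\dots,0)$ on $v$. Extend the $g_l$ to $\cX$, and set
\[
\Bigl(\frac{F_2}{H_2},\dots,\frac{F_n}{H_n}\Bigr)=\Bigl(\frac{g_1}{g_0},\dots,\frac{g_r}{g_0},\frac{w_1}1,\dots,\frac{w_{n-1-r}}1\Bigr).
\]
Then (1) holds.

Let $J$ be the ideal of $W$. Adding elements of $J^{l_i+2}$ to the $g_l$ changes the ratios by $O(z_1^2)$, so it preserves (1). On $\{w=0\}$ the only common zero of $J$ is $x$. By Sard's theorem, after adding general combinations of generators of $J^{l_i+2}$, the functions $g_2,\dots,g_r$ cut $X_0^\reg\cap\{w=0\}$ transversally in a surface. They also cut $Z\cap\{w=0\}$ in a set that is discrete off $x$, and $g_0,g_1$ cut the surface in a discrete set. An analytic set that is discrete off $x$ has $x$ as an isolated point. This proves (2).
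\end{proof}

Next we smooth the currents off $\cZ$. Let $\mathcal J$ be the ideal of $\cZ$. Let $V_1,\dots,V_q$ generate, near $x$, the coherent sheaf $\mathcal J^N\mathrm{Der}_S(\cO_\cX)$. These vector fields are tangent to the fibres and span their tangent spaces off $\cZ$. A derivation of $\cO_{X_0}$ lifts to $Y$ with poles bounded by $L$. So for large $N$ the $V_a$ lift to holomorphic vector fields on $Y$ that vanish on $E$.

Let $\Phi_\zeta$ be the time-one flow of $\sum\zeta_aV_a$. It is defined on a neighbourhood $\cU$ of $x$ for $\zeta$ in a small ball, and it preserves $\cZ$. It lifts to $Y$, where it fixes $E$ pointwise. By functoriality it also lifts to $Y_k$, holomorphically in $\zeta$. For a smooth radial probability density $\rho$ of small support, put
\[
R\alpha=\int\Phi_\zeta^*\alpha\;\rho(\zeta)\,dV(\zeta).
\]
The operator $R$ commutes with $d$, and preserves type, positivity and local integrability. By the mean value property it fixes holomorphic forms.

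Off $\cZ$, the operator $R$ has a smooth kernel on each fibre, depending smoothly on $t$. The argument is the one used for singular foliations in \cite{AS}. The module generated by the $V_a$ is closed under brackets. Solving a linear differential equation along the flow, we get $\Phi_{s\zeta}^*V_a=\sum_b(\delta_{ab}+O(|\zeta|))V_b$, uniformly on $\cU$ and for $0\le s\le1$. Also
\[
\frac{\partial\Phi_\zeta}{\partial\zeta_a}=d\Phi_\zeta\int_0^1\Phi_{s\zeta}^*V_a\,ds .
\]
So, for $\zeta$ in a fixed ball and every $z\in\cU\setminus\cZ$, the map $\zeta\mapsto\Phi_\zeta(z)$ is a submersion to the fibre through $z$. This gives the smooth kernel.

We write $A_k'=RA_k$ and $A'=RA=\beta'+T'+\bar\beta'$. Then $A'_k\to A'$ in $C^\infty$ on compact subsets of $X_0^\reg\cap\cU$. In the coordinates of Lemma \ref{coord}, let $\beta'_{ab}$ and $T'_{a\bar b}$ be the coefficients of $\beta'$ and $T'$.

\begin{lemm}\label{energy}
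Near $y$, the functions $|\beta'_{12}|^2$ and $T'_{1\bar1}$ are integrable.
\end{lemm}

\begin{proof}
The current $A_k$ has a locally integrable primitive $\sigma_k$ off $\ti D_k$. Indeed, measures lie in $W^{-1,p}$ for $p>1$ close to $1$. So does $\beta_k$, by \eqref{closed} and elliptic regularity. Apply the Green operator on $Y_k$ to the exact current obtained from $A_k$ by subtracting a divisor supported on $\ti D_k$; this gives a primitive in $L^p$. For small $\cU$, the set $\ti D_k$ does not meet the preimage of $\cU$. There $A_k'=d\sigma'_k$, where $\sigma'_k=R\sigma_k$ is locally integrable and is smooth off $E_k$.

Let $0\le\chi\le1$ be a cut-off function, equal to $1$ near $x$, with support so small that Lemma \ref{coord}(2) holds on it. The set $\Sigma_0\cap\supp d\chi$ is compact in $X_0^\reg$. Choose a neighbourhood $O\Subset X_0^\reg\cap\cU$ of it, and trivialize the family smoothly over $O$. On $O$ the forms $A_k'$ are exact and converge in $C^\infty$. Exact forms are a closed subspace, so by the open mapping theorem they have primitives $\tau_k$ that converge in $C^\infty$.

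Fix a small $c=(c_3,\dots,c_n)$. For $e\in\CC^{n-2}$ consider
\[
\Sigma=\{F_j-c_jH_j=e_j,\ 3\le j\le n\}\subset Y_k .
\]
For almost every small $e$, the following hold near $\supp\chi$.
\begin{itemize}
\item $\Sigma$ is a smooth surface, and $\Gamma=\Sigma\cap E_k$ is empty or a compact curve contracted by $f_k$ to finitely many points. This follows from Sard's theorem and $\dim(\cZ\cap X_k\cap\cU)\le n-2$. For large $k$, we have $\chi=1$ near $\Gamma$.
\item $\sigma_k'|_\Sigma$ is locally integrable and $d(\sigma_k'|_\Sigma)$ is semipositive. This follows from Fubini's theorem, applied to a countable $C^1$-dense family of positive test forms.
\end{itemize}
Choose such $e=e_k\to0$. For small $c$ and large $k$, the set $\Sigma\cap\supp d\chi$ lies in $O$ and has bounded area, by Lemma \ref{coord}(2). The constants below are independent of $c$ and $k$.

On $\Sigma\setminus\Gamma$ we have $A_k'\wedge A_k'=2\beta_k'\wedge\bar\beta_k'+T_k'\wedge T_k'$, and both terms are nonnegative. Lemma \ref{surf} of the Appendix gives
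\[
2\int_{\Sigma\setminus\Gamma}\chi\,\beta'_k\wedge\bar\beta'_k\le-\int_\Sigma d\chi\wedge\sigma'_k\wedge A'_k=-\int_\Sigma d\chi\wedge\tau_k\wedge A'_k\le C .
\]
The equality holds because $d\chi\wedge(\sigma_k'-\tau_k)\wedge A_k'$ is the differential of the compactly supported form $d\chi\wedge(\sigma'_k-\tau_k)\wedge\tau_k$.

For $0<\varepsilon<1$ put $u_\varepsilon=\log(|F_2|^2+|H_2|^2+\varepsilon)$. This function is smooth and plurisubharmonic, and it is uniformly bounded on $\Sigma\cap\supp d\chi$. The $(1,1)$-part $T_\Sigma$ of $d(\sigma'_k|_\Sigma)$ is positive and $dd^c$-closed. So $dd^c(\chi T_\Sigma)$ is supported on $\supp d\chi$, where it is uniformly bounded. Therefore
\[
\int_{\Sigma\setminus\Gamma}\chi\,T_k'\wedge dd^cu_\varepsilon\le\int_\Sigma u_\varepsilon\,dd^c(\chi T_\Sigma)\le C .
\]

Let $P$ be a small polydisc around $y$. On compact subsets of $P\setminus E$ the surfaces $\Sigma$ converge smoothly to $\{z_j=c_j,\ j\ge3\}$. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain
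\[
\int_{(P\setminus E)\cap\{z_j=c_j,\,j\ge3\}}\bigl(\beta'\wedge\bar\beta'+T'\wedge dd^c\log(1+|z_2|^2)\bigr)\le C .
\]
Integration over $c$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mass}]
Write $z_1=e^{-s-i\theta}$ and $z'=(z_2,\dots,z_n)$. We use the index $0$ for the coordinate $s+i\theta$. Fix $j\ge2$ and a cut-off function $\varrho(z')$, and put
\[
M(s)=\int\varrho^2\,T'_{j\bar j}\,d\theta\,dV(z'),\qquad a(s)=\int_{\supp\varrho}T'_{0\bar0}\,d\theta\,dV(z').
\]
Lemma \ref{energy} says that $\int_{s_0}^\infty a\,ds<\infty$. The equation $dd^cT'=0$ contains the relation
\[
\partial_0\partial_{\bar0}T'_{j\bar j}=-\partial_j\partial_{\bar j}T'_{0\bar0}+2\Re\,\partial_0\partial_{\bar j}T'_{j\bar0}.
\]
Multiply it by $\varrho^2$ and integrate in $\theta$ and $z'$. Since $|T'_{j\bar0}|^2\le T'_{0\bar0}T'_{j\bar j}$, we find
\[
\frac{d^2M}{ds^2}=a_1+\frac{db}{ds},\qquad |a_1|\le Ca,\quad |b|\le C\sqrt{aM}.
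\]
Hence $dM/ds\le C+C\sqrt{aM}$. For $M^*(s)=\max_{[s_0,s]}M$, the Cauchy--Schwarz inequality gives $M^*\le Cs+C\sqrt{sM^*}$. So
\begin{equation}\label{growth}
M(s)\le Cs .
\end{equation}
Thus all $T'_{j\bar j}$ are integrable near $y$, and $T'$ has finite mass there.

By Tonelli's theorem, $\Phi_\zeta^*T$ has finite mass near $y$ for some $\zeta$. As $\Phi_\zeta$ is a local biholomorphism of $Y$ fixing $E$ pointwise, $T$ has finite mass near $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vert}]
We use the coordinates of Lemma \ref{coord}. The form $A'\wedge\Lambda$ has integrable coefficients near $y$. We first show that the current it defines is closed across $E$.

Let $\chi_\nu=\chi_1(s/\nu)$, where $\chi_1$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then $|d\chi_\nu|\le C/(\nu|z_1|)$, and
\[
|d(\chi_\nu A'\wedge\Lambda)|\le C\,|d\chi_\nu|\,\bigl(|\beta'_{12}|+|T'_{1\bar2}|+T'_{2\bar2}\bigr).
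\]
Near $y$ we have $\int|d\chi_\nu|^2=O(1/\nu)$, and \eqref{growth} gives $\int|d\chi_\nu|^2T'_{2\bar2}=O(1)$. By the Cauchy--Schwarz inequality, the integral of the right side is at most
\[
C\nu^{-1/2}\|\beta'_{12}\|_{L^2}+C\Bigl(\int_{\supp d\chi_\nu}(T'_{1\bar1}+T'_{2\bar2})\Bigr)^{1/2}.
\]
This tends to zero, which proves the claim.

Since the flows fix $y$, we can apply $R$ to \eqref{decomp} on a smaller polydisc. There $Rh=h$ and $R(\varphi_i[E])=\varphi_i[E]$. So $A'=RA_P+h+\bar h$ off $E$, and the $(1,1)$-part of $RA_P$ is $\ti T'+\varphi_i[E]$. The closed current $A'\wedge\Lambda-RA_P\wedge\Lambda$ therefore has the form
\[
\bigl(u\,dz_1\wedge dz_2+\bar u\,d\bar z_1\wedge d\bar z_2-\varphi_i[E]\bigr)\wedge\Lambda ,
\]
where $u$ is a distribution equal to $h_{12}$ off $E$. Its closedness gives
\[
\frac{\partial u}{\partial\bar z_1}=\mathrm{const}\cdot\frac{\partial\varphi_i}{\partial z_2}\otimes\delta_0(z_1).
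\]
Thus $\partial(z_1u)/\partial\bar z_1=0$. Testing against functions of $z'$, we see that the Laurent coefficients of $h_{12}$ of order $\le-2$ vanish. This is (1).

Now $h_{12}$ is integrable, and $u-h_{12}$ is supported on $E$. Its $\bar z_1$-derivative is the product of $\delta_0(z_1)$ and a distribution in $z'$. Differentiation raises the order of a nonzero distribution supported at a point. So, testing again against functions of $z'$, we get $u=h_{12}$. This is (2).
\end{proof}

\appendix
\section{An energy inequality on surfaces}

When $\Gamma$ is empty, the following lemma is Stokes' theorem and equality holds. This is the only case needed if the fibres $X_k$ are smooth.

\begin{lemm}\label{surf}
Let $\Sigma$ be a complex surface, and let $\Gamma\subset\Sigma$ be a compact curve that can be contracted to finitely many points. Let $\sigma$ be a real $1$-current, smooth off $\Gamma$, such that $A=d\sigma$ is semipositive. If $\chi\ge0$ is smooth, has compact support and equals $1$ near $\Gamma$, then
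\[
\int_{\Sigma\setminus\Gamma}\chi\,A\wedge A\le-\int_\Sigma d\chi\wedge\sigma\wedge A .
\]
\end{lemm}

\begin{proof}
By Stokes' theorem the difference of the two sides does not depend on $\chi$. So we may assume that $\Gamma$ is connected and that $\chi=\chi_1^2$ has support close to $\Gamma$. The claim then reads
\begin{equation}\label{goal}
\int_{\Sigma\setminus\Gamma}d(\chi_1\sigma)\wedge d(\chi_1\sigma)\le0 .
\end{equation}

Isolated singularities are algebraic \cite[Theorem 3.8]{Ar}. Hence a neighbourhood of $\Gamma$ embeds in a smooth projective surface $M$, in which $\Gamma$ contracts to a point of a projective surface. Pull back a Fubini--Study form from the latter, and flatten its local potential near the point by composing with a convex function. This gives a closed $(1,1)$-form $\omega_0\ge0$ on $M$ that vanishes near $\Gamma$ and is positive on $\supp d\chi_1$. After multiplying $\omega_0$ by a large constant, the current
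\[
A_1=d(\chi_1\sigma)+\omega_0=\beta_1+T_1+\bar\beta_1
\]
is semipositive on $M$. Its class is $\alpha=[\omega_0]$, and $\alpha^2>0$. Since $\int d(\chi_1\sigma)\wedge\omega_0=0$, the inequality \eqref{goal} is equivalent to $\int_{M\setminus\Gamma}A_1^2\le\alpha^2$.

Suppose that this fails. Choose a smooth function $0\le\vartheta_0\le1$, vanishing near $\Gamma$, with $I=\int\vartheta_0A_1^2>\alpha^2$. Put $\vartheta=\lambda\vartheta_0$, where $\alpha^2/I<\lambda<(\alpha^2/I)^{1/2}$. For a K\"ahler form $\omega_1$ with class close to $\alpha$ we then have
\begin{equation}\label{two}
\int\vartheta^2A_1^2<\int\omega_1^2,\qquad \alpha\cdot[\omega_1]<\int\vartheta A_1^2 .
\end{equation}

Let $\gamma$ be the $L^2$-projection of the smooth form $\vartheta\beta_1$ to the orthogonal complement of the holomorphic $2$-forms. By Hodge theory, $\gamma=\partial\phi$ for a smooth $(1,0)$-form $\phi$. Write $\omega_1+d(\phi+\bar\phi)=\gamma+\Theta+\bar\gamma$. The form $\Theta$ is $dd^c$-closed. It has positive integral against $\omega_1$ and over every curve. By \eqref{two},
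\[
\int\Theta^2=\int\omega_1^2-2\int\gamma\wedge\bar\gamma>\int\vartheta^2T_1^2\ge0 .
\]
Buchdahl's criterion \cite{Bu} says that a $dd^c$-closed real $(1,1)$-form with these three positivity properties becomes positive after adding $dd^c$ of a smooth function. By the hermitian Calabi--Yau theorem \cite{TW}, we may then prescribe its volume form up to a constant factor, again by adding $dd^c$ of a function. These changes preserve $\int\Theta^2$. So we may assume that
\[
\Theta>0,\qquad\Theta^2=\vartheta^2T_1^2+\delta\,\omega_1^2\quad\text{for some }\delta>0,
\]
while $\gamma+\Theta+\bar\gamma$ is still closed and cohomologous to $\omega_1$.

Off $\Gamma$ we have $T_1\wedge\Theta\ge(T_1^2\cdot\Theta^2)^{1/2}\ge\vartheta T_1^2$ pointwise. On $\Gamma$ the measure $T_1\wedge\Theta$ is nonnegative. Since $\alpha$ has type $(1,1)$, the current $\beta_1$ annihilates antiholomorphic $2$-forms, so $\langle\beta_1,\bar\gamma\rangle=\int\vartheta\beta_1\wedge\bar\beta_1$. Therefore
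\[
\alpha\cdot[\omega_1]=\langle A_1,\gamma+\Theta+\bar\gamma\rangle\ge\int\vartheta\,(2\beta_1\wedge\bar\beta_1+T_1^2)=\int\vartheta A_1^2 .
\]
This contradicts \eqref{two}.
\end{proof}

\end{document}
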